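\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Lm}{\mathcal{L}^-}
\newcommand{\um}{\underline{\mu}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{\bf\Large A sharp threshold for a priori bounds in fully nonlinear equations with a degenerate quadratic gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.} We study the Dirichlet problem for
$$
-F(x,Du,D^2u)=\lambda c(x)u+\langle M(x)Du,Du\rangle+h(x),\qquad \lambda>0,
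$$
with $F$ uniformly elliptic. Nornberg and Sirakov proved a priori bounds and multiplicity when the coefficients are bounded, $c\gneqq0$, and $M$ is uniformly positive definite. We allow lower order coefficients in $L^p$, $p>n$, arbitrary changes of sign of $c$, and matrices $M$ comparable to $\mu(x)I$, where $\mu\ge0$ may vanish on large sets. We find the exact regularity of $\mu$ that guarantees an upper bound in each ellipticity class. For the Laplacian, bounded $c$ with $c^+\mu\not\equiv0$, and $n\ge3$, nonnegative solutions are a priori bounded if $\mu\in C^{n-3}(\Ob)$, and there is $\mu\in W^{n-3,\infty}$ for which they are not. In particular, Souplet's two-dimensional estimate for bounded $\mu$ fails in every higher dimension.}

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{P}\tag{$P_\lambda$}
\left\{\begin{array}{rcll}
-F(x,Du,D^2u)&=&\lambda c(x)u+\langle M(x)Du,Du\rangle+h(x)&\mbox{ in }\Omega,\\
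u&=&0&\mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded $C^{1,1}$ domain $\Omega\subset\R^n$, $n\ge2$. Here $F$ is a uniformly elliptic operator of Isaacs type and $M$ is a bounded nonnegative symmetric matrix. The model case is $F=\Delta$, $M=\mu(x)I$.

The coercive theory, $\lambda c\le0$, goes back to Boccardo, Murat and Puel \cite{BMP} in divergence form and to Sirakov \cite{S1} in nondivergence form. Uniqueness is lost when $\lambda c\gneqq0$. In the model case, Jeanjean and Sirakov \cite{JS} found two solutions for constant $\mu$. Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT}, and then De Coster and Jeanjean \cite{DJ}, treated $\mu\ge\mu_1>0$ by degree theory. The main step in that approach is a uniform bound for solutions when $\lambda$ stays in a compact subset of $(0,\infty)$.

Nornberg and Sirakov \cite{NS} obtained this bound for fully nonlinear $F$. They assume that the coefficients are bounded, $c\gneqq0$, $\mu_1I\le M\le\mu_2I$, and that $(P_0)$ has a strong solution. Their lower bound rests on a V\'azquez maximum principle, which was later extended to unbounded coefficients by Sirakov and Souplet \cite{SS}. Related estimates for systems, for divergence form operators and for $u$-dependent gradient terms are in \cite{NSS,RS,NZ}.

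Much less is known when $M$ vanishes or $c$ changes sign, and, as far as we know, only in divergence form. Souplet \cite{So2} studied nonnegative solutions of the model problem with bounded $\mu,c\ge0$ and $h\gneqq0$. He proved that for $n\le2$ it suffices that $\mu$ and $c$ be bounded away from zero on a common ball. For $3\le n\le5$ he needed more, typically $\mu\ge\mu_0>0$ on a smooth domain whose closure contains the support of $c$. He asked whether these extra assumptions are technical, and whether the estimates hold for $n\ge6$. De Coster, Fern\'andez and Jeanjean \cite{DFJ} obtained an upper bound in all dimensions, provided $\mu\ge\mu_1>0$ and $c^-=0$ on a whole neighbourhood of the support of $c^+$. For constant $\mu$, multiplicity with sign-changing $c$ was proved variationally in \cite{DF}.

We prove the bound for fully nonlinear operators, with no condition on how $c$ changes sign and without any uniform positivity of $M$. In the model case with $c$ bounded, $c^+\mu\not\equiv0$ and $n\ge3$, the outcome for nonnegative solutions is the following.
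\begin{itemize}
\item The bound holds if $\mu\in C^{n-3}(\Ob)$, whatever the zero set of $\mu$ is.
\item It holds for bounded $\mu$, in every dimension, if $\mu\ge\mu_0>0$ on a Lipschitz domain containing $\{c>0\}$.
\item It fails for some $\mu\in W^{n-3,\infty}$, even with $c=h=1$ and $\lambda$ fixed.
\end{itemize}
So Souplet's extra assumptions cannot simply be dropped for any $n\ge3$, while under the typical one the dimension is irrelevant (for $h\in L^p$, $p>n$). For general ellipticity constants, $n-3$ is replaced by $\alpha-2$, where $-\alpha$ is the homogeneity of the Poisson kernel of Pucci's minimal operator.

We keep the overall plan of \cite{NS,S2}: bound $u^-$, then the infimum of $u$ on a ball, then $u^+$. The steps are proved differently. They rest on the observation that a large gradient term forces a supersolution to be almost constant. This is proved with barriers that have no critical points, in the spirit of \cite{IS}. For the upper bound we follow a concentrating solution up to a scale at which it must drop, a selection akin to the doubling lemma of \cite{PQS}. At that scale $\mu$ is close to a nonzero polynomial, and no drop is possible. In the counterexample, solutions concentrate on small bumps of $\mu$ that approach $\partial\Omega$. Boundary concentration was used by Souplet \cite{So1} to disprove a priori bounds for semilinear equations.

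Section \ref{s:main} states the results and Section \ref{s:prelim} collects the tools. Section \ref{s:fixed} sets up the fixed point problem. The a priori bounds are proved in Section \ref{s:bounds}, and multiplicity and optimality in Section \ref{s:proofs}. One barrier argument is deferred to the appendix.

\section{Main Results}\label{s:main}

Let $\mathcal M^\pm$ be Pucci's operators with constants $0<\lambda_P\le\Lambda_P$, and fix $p>n$. We always assume that $F$ is measurable and that, for a.e. $x$,
\begin{equation}\label{SC}\tag{SC}
\begin{gathered}
\Mm(X-Y)-b(x)|\xi-\eta|\le F(x,\xi,X)-F(x,\eta,Y)\le\Mp(X-Y)+b(x)|\xi-\eta|,\\
F(\cdot,0,0)\equiv0,\qquad b,c,h\in L^p(\Omega),\quad b\ge0,\qquad M\in L^\infty(\Omega),\quad M\ge0.
\end{gathered}
\end{equation}
Solutions are $L^p$-viscosity solutions in $C(\Ob)$. We write $\um(x)$ for the least eigenvalue of $M(x)$, and $Z=\{\um=0\}$.

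By \cite[Theorem 1]{ASS} there is a unique $\alpha=\alpha(n,\Lambda_P/\lambda_P)>0$ for which
\begin{equation}\label{Psi}
\Mm(D^2\Psi)=0\ \mbox{ in }\{x_n>0\},\qquad \Psi=0\ \mbox{ on }\{x_n=0\}\setminus\{0\}
\end{equation}
has a positive solution homogeneous of degree $-\alpha$. One has
$$
\frac{\Lambda_P}{\lambda_P}(n-1)\le\alpha\le\frac{\Lambda_P}{\lambda_P}\,n-1,
$$
see \cite{L}. For the Laplacian, $\Psi=x_n|x|^{-n}$ and $\alpha=n-1$.

For $s\ge0$ we write $\mu\in\Lip(s)$ if there are a bounded function $\sigma$ and, for each $y\in\Ob$, a polynomial $P_y$ of degree at most $s$, such that
$$
|\mu(x)-P_y(x)|\le\sigma(|x-y|)\,|x-y|^s\quad\mbox{for }x\in\Ob .
$$
We write $\mu\in\lip(s)$ if one can take $\sigma(t)\to\sigma(0)=0$ as $t\to0$. Functions in $C^m(\R^n)$ belong to $\lip(m)$. Functions in $C^{m,\nu}(\R^n)$ belong to $\Lip(m+\nu)$, and to $\lip(s)$ for all $s<m+\nu$.

An open set $\omega$ has the \emph{cone property} if there are $\kappa\in(0,1/8]$ and $\ell>0$ such that each $y\in\omega$ admits a unit vector $e$ with $B_{4\kappa t}(y+te)\subset\omega$ for $0<t\le\ell$. Finite unions of bounded Lipschitz domains have this property. Our hypotheses on $M$ are as follows.
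\begin{itemize}
\item[$(M_1)$] There is a ball $B_*\subset\Omega$ in which $\um>0$ a.e. and $c^+\not\equiv0$.
\item[$(M_2)$] There are a function $\mu\ge0$ on $\Ob$, constants $\mu_1,\mu_2>0$ and an open set $\omega\subset\Omega$ with the cone property such that
$$\mu_1\,\mu(x)\chi_\omega(x)\,I\le M(x)\le\mu_2\,\mu(x)\,I\quad\mbox{a.e. in }\Omega.$$
Moreover, either $c\le0$ a.e. in $\Omega\setminus\omega$, or $M=0$ a.e. in $\Omega\setminus\omega$.
\end{itemize}
The two basic cases of $(M_2)$ are $\omega=\Omega$ and $\mu\equiv1$. The second includes Souplet's assumption mentioned above. Some overlap condition such as $(M_1)$ is needed, by \cite[Theorem 2]{So2}.

\begin{teo}\label{T1}
Assume \eqref{SC}, and let $0<\Lambda_1<\Lambda_2$ and $\|h\|_{L^p}\le H$.

\noindent{\rm(i)} There is $\delta_0>0$, depending only on $n,p,\lambda_P,\Lambda_P,\Omega$ and $b$, such that if
\begin{equation}\label{small}
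\Lambda_2\|c^+\|_{L^p(Z)}\le\delta_0,
\end{equation}
then $u\ge-C$ for every supersolution $u$ of \eqref{P} with $\lambda\in[0,\Lambda_2]$.

\noindent{\rm(ii)} Assume $(M_1)$ and $c^+\in L^q(\Omega)$, where $p\le q\le\infty$. Set
$$s=\alpha-2+n/q .$$
If $s\ge0$, assume also $(M_2)$ with $\mu\in\lip(s)$. Then, given $C_0\ge0$, we have $u\le C$ for every solution $u\ge-C_0$ of \eqref{P} with $\lambda\in[\Lambda_1,\Lambda_2]$.

The constants $C$ depend on $n,p,q,\lambda_P,\Lambda_P,\Omega,b,c,M,\Lambda_1,\Lambda_2,H$ and, in {\rm(ii)}, on $C_0$. They do not otherwise depend on $F$ or $h$.
\end{teo}

Condition \eqref{small} holds for all $\Lambda_2$ if $M$ is positive definite a.e. in $\{c>0\}$, and it always holds for small $\Lambda_2$. It cannot be omitted. Indeed, let $F=\Delta$, $h=0$, and let $M=0$, $c=1$ in a ball with principal eigenpair $(\lambda_1,\varphi)$. Extend $\varphi$ by zero. Then $-K\varphi$ is a supersolution for all $K>0$ and $\lambda\ge\lambda_1$.

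Taking $\omega=\Omega$ and $\mu\equiv1$ we already get an extension of \cite[Theorem 2.1]{NS}.\footnote{For $n=1$ the proof of Theorem \ref{T1} works with $\Psi=1/x$ and $\alpha=1$, since it only uses $\Mm\Psi\ge0$ and \eqref{Psibounds}.}

\begin{corol}
Assume \eqref{SC}, $M\ge\mu_1I$ with $\mu_1>0$, and $c^+\not\equiv0$. Then the solutions of \eqref{P} are bounded in $L^\infty(\Omega)$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
\end{corol}

For existence we use the following hypotheses of \cite{NS}. We set $E=C^1(\Ob)$.
\begin{itemize}
\item[$(H_\beta)$] The $L^p$-averages of $\sup_X|F(x,0,X)-F(x_0,0,X)|/(1+\|X\|)$ over $B_r(x_0)\cap\Omega$, for all $x_0\in\Ob$ and $r\le r_0$, are below the small constant required in \cite{N}.
\item[$(H_0)$] Problem $(P_0)$ has a solution $u_0\in W^{2,p}(\Omega)$.
\item[$(H_1)$] For each $f\in L^p(\Omega)$, the problem $-F(x,Du,D^2u)=f$ in $\Omega$, $u=0$ on $\partial\Omega$, has a unique solution.
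\end{itemize}

\begin{teo}\label{T2}
Assume the hypotheses of Theorem \ref{T1}{\rm(ii)}, and $(H_\beta)$, $(H_0)$, $(H_1)$. There is $\bar\lambda>0$ such that for $0<\lambda<\bar\lambda$ problem \eqref{P} has two distinct solutions $u_{\lambda,1}$, $u_{\lambda,2}$, with
$$
u_{\lambda,1}\to u_0\ \mbox{ in }E,\qquad \max_{\Ob}u_{\lambda,2}\to+\infty,\qquad\mbox{as }\lambda\to0^+.
$$
Suppose moreover that $|Z\cap\{c>0\}|=0$. Then the component of $(0,u_0)$ in the solution set in $[0,\infty)\times E$ either projects onto $[0,\infty)$, or contains points $(\lambda_k,u_k)$ with $\lambda_k\to0^+$ and $\max u_k\to+\infty$.
\end{teo}

Our last theorem shows that the regularity required of $\mu$ is optimal.

\begin{teo}\label{T3}
Let $\Omega=B_1$, $F=\Mm$, $h\equiv1$, and let $\vartheta\in[0,1)$ satisfy $\alpha-2+\vartheta\ge0$. There is $\lambda_0>0$ such that for each $\Lambda_1\in(0,\lambda_0)$ one can find $\mu,c\in C^\infty(\Omega)$ with the following properties.
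\begin{itemize}
\item[\rm(a)] $\mu\gneqq0$ is bounded and $\mu\in\Lip(\alpha-2+\vartheta)$.
\item[\rm(b)] $c\ge1$ and $c\in L^q(\Omega)$ whenever $q\vartheta<n$. If $\vartheta=0$, then $c\equiv1$.
\item[\rm(c)] For every $\lambda\in[\Lambda_1,\lambda_0]$, problem \eqref{P} with $M=\mu I$ has a sequence of positive strong solutions which is unbounded in $L^\infty(\Omega)$.
\end{itemize}
If $\lambda_P=\Lambda_P$, $n\ge3$ and $\vartheta=0$, then $\mu\in W^{n-3,\infty}(\R^n)$.
\end{teo}

Thus, in Theorem \ref{T1}(ii), the class $\lip(s)$ cannot be replaced by $\Lip(s)$ when $q=\infty$. For any $q$, it cannot be replaced by $\lip(s')$ with $0\le s'<s$.

We do not treat matrices whose eigenvalues degenerate at different rates in $\omega$. Also, Theorem \ref{T1} does not contain the result of \cite{DFJ}, which for the Laplacian allows $p>n/2$ and negative values of $\mu$ away from the support of $c^+$.

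\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\mathcal M^\pm u=\mathcal M^\pm(D^2u)$ and $\mathcal L^\pm u=\mathcal M^\pm u\pm b|Du|$. Coefficients are extended by zero outside $\Omega$. Inequalities are meant in the $L^p$-viscosity sense \cite{CCKS}. For $W^{2,p}_{\rm loc}$ functions this agrees with the a.e. sense \cite{KS2}. A supersolution of \eqref{P} is nonnegative on $\partial\Omega$ and satisfies
\begin{equation}\label{super}
\Lm u\le-\lambda cu-\um|Du|^2-h.
\end{equation}

We use three standard rules, in which $N\ge0$ is a constant and $f\ge0$.
\begin{itemize}
\item If $\Lm v\le g(x,Dv)$ and $\phi\in W^{2,p}_{\rm loc}$, then $w=v-\phi$ satisfies $\Lm w\le g(x,D\phi+Dw)-\Lm\phi$.
\item If $\Lm v\le N|Dv|^2+f$ in $\{v<T\}$, then $\min\{v,T\}$ satisfies the same inequality in the whole domain.
\item If $z\ge0$ and $\Lm z\le N|Dz|^2+f$, then $\Lm\zeta\le f$, where
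\begin{equation}\label{expchange}
\zeta=(1-e^{-mz})/m,\quad m=N/\lambda_P\qquad(\zeta=z\mbox{ if }N=0).
\end{equation}
See \cite[Lemma 2.3]{S1} or \cite[Lemma 3.4]{NS}.
\end{itemize}

The next three results are the ABP inequality \cite{KS1}, the measure form of the weak Harnack inequality \cite{KS2,S1}, and the $W^{2,p}$ theory for Pucci's operator \cite{W}.

\begin{prop}[ABP]
Let $G$ be an open subset of a ball of radius $R$, and let $w\in C(\overline G)$ satisfy $\Mm w-\tilde b|Dw|\le f$ in $G$, with $\tilde b,f\in L^p(G)$. Then
$$
\min_{\overline G}w\ge\min_{\partial G}w-CR^{2-n/p}\|f^+\|_{L^p(G)},
$$
where $C$ depends on $n,p,\lambda_P,\Lambda_P$ and an upper bound for $R^{1-n/p}\|\tilde b\|_p$.
\end{prop}

\begin{prop}\label{growth}
Let $0<r\le1$, $\eta\in(0,1)$, and let $w\ge0$ satisfy $\Lm w\le f$ in $B_{2r}$. If $|\{w\ge T\}\cap B_r|\ge\eta|B_r|$, then
$$
T\le C\Big(\inf_{B_r}w+r^{2-n/p}\|f\|_{L^p(B_{2r})}\Big),\qquad C=C(\eta,n,p,\lambda_P,\Lambda_P,\|b\|_p).
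$$
\end{prop}

\begin{prop}\label{pucci}
Let $B$ be a ball and $f\in L^p(B)$. The problem $\Mm\zeta=f$ in $B$, $\zeta=0$ on $\partial B$, has a unique solution. It belongs to $W^{2,p}(B)$ and satisfies $\|\zeta\|_{C^1(\overline B)}\le C_1\|f\|_p$. Locally, for $z\in\partial B$, the $C^1$ norm of $\zeta$ in $B\cap B_d(z)$ is at most $C(d)$ times the sum of $\|\zeta\|_\infty$ and $\|f\|_p$ taken in $B\cap B_{2d}(z)$.
\end{prop}

The function $\Psi$ in \eqref{Psi} is $C^2$ in $\{x_n>0\}$ by the Evans--Krylov theorem \cite{CC}, and is $C^1$ up to $\{x_n=0\}\setminus\{0\}$. Its gradient never vanishes, by the identity $x\cdot D\Psi=-\alpha\Psi$ and Hopf's lemma. By homogeneity,
\begin{equation}\label{Psibounds}
C^{-1}\le\frac{|x|^{\alpha+1}\Psi(x)}{x_n}\le C,\qquad C^{-1}\le|x|^{\alpha+1}|D\Psi(x)|\le C .
\end{equation}

Since $\Omega$ is $C^{1,1}$, there is $R_\Omega\in(0,1]$ such that every point of $\Omega$ lies on the boundary of a ball of radius $R_\Omega$ contained in $\Omega$. We also need Harnack chains.

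\begin{lem}\label{chain}
Let $U\ge0$ satisfy $\Lm U\le VU$ in $\Omega$, where $V\ge0$ and $\|V\|_p\le A$. Suppose that $B_{2r}(y_1),B_{2r}(y_2)\subset\Omega$, that $|y_1-y_2|\le Lr$, and that $|\{U\ge T\}\cap B_r(y_1)|\ge\eta|B_r|$. Then $U\ge T/C$ in $B_r(y_2)$, where $C$ depends on $\eta,L,A,\Omega,n,p,\lambda_P,\Lambda_P,\|b\|_p$.
\end{lem}

\begin{proof}
If $y_1=y_2$ and $r$ is small in terms of $\eta$ and $A$, apply Proposition \ref{growth} to $\min\{U,T\}$ with $f=TV$, and absorb the last term. In general, any point of $B_r(y_1)$ can be joined to any point of $B_r(y_2)$ by a curve of length at most $Cr$ that stays at distance $r/C$ from $\partial\Omega$, because $\Omega$ is $C^{1,1}$. Iterate the first case along a bounded number of overlapping balls of radius a small fixed multiple of $r$, starting from one in which $\{U\ge T\}$ fills a fixed proportion.
\end{proof}

\section{The fixed point problem}\label{s:fixed}

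In this section we assume $(H_\beta)$ and $(H_1)$. We use the following known facts.
\begin{itemize}
\item Solutions of \eqref{P} are bounded in some $C^{1,\nu}(\Ob)$ in terms of $\|u\|_\infty$ and the norms of the coefficients \cite{N}.
\item The solution operator $\mathcal S:L^p(\Omega)\to E$ defined by $(H_1)$ is continuous and compact. See the proof of \cite[Claim 4.1]{NS}.
\item For any $h\in L^p$ and any bounded $M$, a $W^{2,p}(\Omega)$ solution of $(P_0)$ is its only viscosity solution \cite[Lemma 3.6]{NS}.
\end{itemize}
The solutions of \eqref{P} are the fixed points in $E$ of the compact map
$$
\mathcal T_\lambda u=\mathcal S\big(\lambda cu+\langle MDu,Du\rangle+h\big).
$$
Let $\mathcal B_R$ be the open ball of radius $R$ centred at $0$ in $E$.

\begin{lem}\label{deg1}
Under $(H_0)$, $\deg(I-\mathcal T_0,\mathcal B_R,0)=1$ for every $R>\|u_0\|_E$.
\end{lem}

\begin{proof}
For $t\in[0,1]$ let $h_t=-F(x,tDu_0,tD^2u_0)-t^2\langle MDu_0,Du_0\rangle$. This is a continuous path in $L^p$ from $0$ to $h$. The only solution of $(P_0)$ with datum $h_t$ is $tu_0\in\mathcal B_R$, so we may take $h=0$. Next replace $M$ by $tM$. The only solution is then $0$, and for $t=0$ the map is identically zero. The result follows by homotopy invariance.
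\end{proof}

\section{A priori bounds}\label{s:bounds}

This section contains the proof of Theorem \ref{T1}. We start with a comparison estimate in which the gradient term cancels a right-hand side.

\begin{lem}\label{comp}
Let $G$ be bounded and open, and let $v,\phi\in C(\overline G)$ with $v\ge\phi$ on $\partial G$. Assume $\phi\in W^{2,p}_{\rm loc}(G)$, $|D\phi|\ge2\delta>0$, and
$$
\Lm v\le\Lm\phi+f-g|Dv|^2\quad\mbox{in }\{v<\phi\},
$$
where $f,g\ge0$ and $f\in L^p(G)$. Then $v\ge\phi-C\|(f-\delta^2g)^+\|_p$ in $G$, where $C$ depends on $n,p,\lambda_P,\Lambda_P$ and upper bounds for $\mathrm{diam}\,G$ and $\|b+f/\delta\|_p$.
\end{lem}

\begin{proof}
Distinguishing $|\xi|\le\delta$ and $|\xi|>\delta$, we see that
$$
f-g|D\phi+\xi|^2\le(f-\delta^2g)^++f|\xi|/\delta\quad\mbox{for all }\xi\in\R^n .
$$
Hence $w=v-\phi$ satisfies $\Mm w-(b+f/\delta)|Dw|\le(f-\delta^2g)^+$ in $\{w<0\}$. Apply ABP.
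\end{proof}

\begin{lem}[Flatness]\label{flat}
Let $v_k\in C(\overline B_4)$ be nonnegative, with $v_k\ge1$ in $\overline B_1$ and
$$
\Mm v_k-b_k|Dv_k|\le f_k-g_k|Dv_k|^2\quad\mbox{in }\{v_k<1\}.
$$
Assume that $b_k,f_k,g_k\ge0$, that $b_k$ and $f_k$ converge in $L^p(B_4)$, and that $g_k\to\infty$ a.e. Then $\liminf_k\min_{\overline B_3}v_k\ge1$.
\end{lem}

\begin{proof}
Fix $j\ge2$ and let $\phi=1-(|x|/4)^j$ in $G=B_4\setminus\overline B_1$. Then $v_k\ge\phi$ on $\partial G$ and $|D\phi|\ge j4^{-j}=:2\delta$. The functions $\tilde f_k=f_k+|\Mm\phi|+b_k|D\phi|$ converge in $L^p$. So $\|(\tilde f_k-\delta^2g_k)^+\|_p\to0$ by dominated convergence. Lemma \ref{comp} gives $v_k\ge1-(3/4)^j-o(1)$ in $\overline B_3$. Let $j\to\infty$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
We first build a positive subsolution without critical points. Fix a ball $B\supset\Ob$, and let $C_1$ be as in Proposition \ref{pucci}. Choose $L\ge1$ with $\|b\chi_{\{b>L\}}\|_p\le1/(8C_1)$, and set
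$$
A=2L/\lambda_P,\qquad R=1+\sup_B|x_1|,\qquad\sigma=e^{-2AR},\qquad\delta_0=A\sigma/(4C_1).
$$
Let $f_0=\Lambda_2c^+\chi_Z$, and solve $\Mm\zeta=2b\chi_{\{b>L\}}+f_0/(A\sigma)$ in $B$, with $\zeta=0$ on $\partial B$. By \eqref{small}, $\|\zeta\|_{C^1}\le1/2$. Put $\psi=x_1+\zeta$ and $\phi=e^{A(\psi-R)}$. Then
$$
\tfrac12\le|D\psi|\le\tfrac32,\qquad\sigma\le\phi\le1,\qquad|D\phi|\ge A\sigma/2=:2\delta .
$$
Since $b|D\psi|\le2b\chi_{\{b>L\}}+L|D\psi|$ and $A\lambda_P|D\psi|\ge L$, we have
$$
\Lm\phi\ge A\phi\big(\Mm\zeta+A\lambda_P|D\psi|^2-b|D\psi|\big)\ge f_0 .
$$

Suppose now that supersolutions $u_k$, with data $F_k,\lambda_k,h_k$, satisfy $K_k=-\min u_k\to\infty$. The functions $v_k=1+u_k/K_k$ have minimum $0$, and $v_k\ge1$ on $\partial\Omega$. By \eqref{super}, in $\{v_k<1\}$ we have
$$
\Lm v_k\le\Lm\phi+f_k-K_k\um|Dv_k|^2,\qquad f_k=\Lambda_2c^+\chi_{\Omega\setminus Z}+|h_k|/K_k .
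$$
As $\um>0$ outside $Z$, dominated convergence gives $\|(f_k-\delta^2K_k\um)^+\|_p\to0$. Lemma \ref{comp} yields $v_k\ge\sigma-o(1)$ in $\Omega$, a contradiction.
\end{proof}

\subsection{An estimate for supersolutions}

For a supersolution $u\ge-C_0$ with $\lambda\in[0,\Lambda_2]$, we set $U=u+C_0+1\ge1$. By \eqref{super},
\begin{equation}\label{eqU}
\Lm U\le VU-\um|DU|^2,\qquad V=\Lambda_2(C_0+2)|c|+|h| .
\end{equation}
The exponent $\alpha$ enters through the next lemma, which is proved in the appendix.

\begin{lem}\label{decay}
Let $U\in C(\Ob)$ be positive in $\Ob$, with $\Lm U\le VU$, $V\ge0$ and $\|V\|_p\le A$. Let $B_0\subset\subset\Omega$ be a ball. Then
$$
\rho^\alpha\inf_{B_\rho(y)}U\le C\inf_{B_0}U\quad\mbox{for every ball }B_\rho(y)\subset\Omega,
$$
where $C$ depends on $B_0,A,\Omega,n,p,\lambda_P,\Lambda_P,\|b\|_p$.
\end{lem}

\begin{prop}\label{inf}
Assume $(M_1)$, $\lambda\in[\Lambda_1,\Lambda_2]$ and $\|h\|_p\le H$. Every supersolution $u\ge-C_0$ of \eqref{P} satisfies
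$$
\inf_{B_\rho(y)}U\le C\rho^{-\alpha}\quad\mbox{for every ball }B_\rho(y)\subset\Omega,
$$
with $C$ independent of $u,\lambda,F$ and $h$.
\end{prop}

\begin{proof}
By Lemma \ref{decay} it is enough to treat one ball. Pick a Lebesgue point $a\in B_*$ with $c(a)>0$ and $\|c-c(a)\|_{L^p(B_{2r}(a))}=o(r^{n/p})$ as $r\to0$. Let
$$
\sigma=\frac{\Lambda_1c(a)}{4n\Lambda_P},\qquad\phi=1+\sigma(4r^2-|x-a|^2),
$$
where $r$ is so small that $\overline B_{4r}(a)\subset B_*$ and $\phi\le2$.

Suppose that $t_k=\min_{\overline B_r(a)}U_k\to\infty$ along a sequence. Then $v_k=U_k/t_k$ satisfies
$$
\Lm v_k\le-\lambda_kcv_k+f_k-t_k\um|Dv_k|^2,\qquad f_k\ge0,\quad\|f_k\|_p\to0 .
$$
Lemma \ref{flat}, rescaled to $B_{4r}(a)$, gives $v_k\ge1-o(1)$ in $\overline B_{2r}(a)$. So for large $k$ we have $1/2\le v_k\le2$ in $G_k=B_{2r}(a)\cap\{v_k<\phi\}$, and there
$$
-\lambda_kcv_k\le-\tfrac12\Lambda_1c(a)+2\Lambda_2|c-c(a)|,\qquad-\Lm\phi\le\tfrac12\Lambda_1c(a)+4\sigma rb .
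$$
Thus $\Lm(v_k-\phi)\le2\Lambda_2|c-c(a)|+4\sigma rb+f_k$ in $G_k$. We have $v_k-\phi\ge-o(1)$ on $\partial G_k$. At a point of $\overline B_r(a)$ where $v_k=1$, we have $v_k-\phi\le-3\sigma r^2$. Applying ABP and letting $k\to\infty$, we obtain
$$
3\sigma r^2\le Cr^{2-n/p}\big(\|c-c(a)\|_{L^p(B_{2r}(a))}+r\|b\|_p\big),
$$
with $C$ independent of $r$. The right-hand side is $o(r^2)$, since $p>n$. So this is impossible if $r$ was fixed small enough.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)}]
Suppose that $K=\max u=u(x_0)\to\infty$ along a sequence of solutions $u\ge-C_0$. We omit the index of the sequence, and no constant below depends on it. Put $\gamma=2-n/q\in(1,2]$, so that $s=\alpha-\gamma$.

\medskip\noindent\emph{Step 1. The scale of concentration.} Let $f=\Lambda_2Kc^++|h|+1$ and
$$
N(r)=\|M\|_{L^\infty(B_r(x_0))},\qquad J(r)=r^{2-n/p}\|f\|_{L^p(B_r(x_0))},
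$$
where $M$ is measured in the operator norm. Let $z=K-u^+$ in $\Omega$ and $z=K$ outside $\Omega$. In $\{u>0\}$ we have $-\mathcal L^+u\le|M||Du|^2+f$. Hence
$$
\Lm z\le N(r)|Dz|^2+f\quad\mbox{in }B_r(x_0).
$$
The function $\zeta$ of \eqref{expchange}, with $N=N(r)$, satisfies $\zeta\ge0$, $\zeta(x_0)=0$ and $\Lm\zeta\le f$. By Proposition \ref{growth} there is a constant $C_2$ such that, for $r\le1$,
\begin{equation}\label{meas}
|\{\zeta\ge C_2J(r)\}\cap B_{r/2}(x_0)|<\tfrac12|B_{r/8}| .
\end{equation}

Since $J(r)\le CKr^{2-n/p}$, we can fix $r_*\le R_\Omega$ so that $4C_2J(r)\le K$ for $r\le r_*$. From now on, $r$ is the largest of the numbers $2^{-j}r_*$, $j\ge0$, for which
\begin{equation}\label{stop}
N(r)J(r)\le\lambda_P/(2C_2).
\end{equation}
At points where $\zeta<C_2J(r)$ we have $m\zeta\le1/2$, and so $z\le2\zeta\le K/2$.

By the definition of $R_\Omega$ there is $y'$ with $|y'-x_0|=r/4$ and $B_{r/4}(y')\subset\Omega$. By \eqref{meas}, $u\ge K/2$ on at least half of $B_{r/8}(y')$. Lemma \ref{chain} and Proposition \ref{inf} then give
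\begin{equation}\label{conc}
U\ge K/C\ \mbox{ in }B_{r/8}(y'),\qquad Kr^\alpha\le C .
\end{equation}
In particular $r\to0$, so \eqref{stop} eventually fails with $2r$ in place of $r$. The contribution of $|h|+1$ to $J(2r)$ tends to zero. Therefore
\begin{equation}\label{fail}
C^{-1}\le N(2r)\,K\,r^{2-n/p}\|c^+\|_{L^p(B_{2r}(x_0))}\le C\,N(2r)\,Kr^\gamma,
\end{equation}
by H\"older's inequality. Together with \eqref{conc} this gives $N(2r)\ge r^s/C$. If $s<0$, this contradicts the boundedness of $M$, and the proof is complete. From now on $s\ge0$, so that $\alpha\ge\gamma>1$.

\medskip\noindent\emph{Step 2. A scale at which the solution drops.} By \eqref{fail}, neither $c^+$ nor $M$ vanishes a.e. in $B_{2r}(x_0)$. So by $(M_2)$ this ball contains a point $y\in\omega$. Let $e$ be the vector given by the cone property at $y$, and set
$$
\Theta(\tau)=\min\{U(x):|x-y-\tau e|\le\kappa\tau\},\qquad r\le\tau\le\ell .
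$$
By \eqref{conc} and Lemma \ref{chain}, $\Theta(r)\ge K/C$. By Proposition \ref{inf}, $\Theta(\tau)\le C\tau^{-\alpha}$. Let $t$ be a maximum point of $\tau\Theta(\tau)$ on $[r,\ell]$. Using \eqref{fail} and the boundedness of $M$, we get
$$
Ct^{1-\alpha}\ge t\Theta(t)\ge Kr/C\ge r^{1-\gamma}/C\to\infty .
$$
Hence $t\to0$. So eventually $(1+\kappa)t\le\ell$, and maximality gives
\begin{equation}\label{drop}
\Theta((1+\kappa)t)\le\Theta(t)/(1+\kappa).
\end{equation}

Let $a=\sup_{B_{4t}(y)\cap\Omega}\mu$. Since $B_{2r}(x_0)\subset B_{4t}(y)$, we have $a\ge N(2r)/\mu_2$. By \eqref{fail} and $r\le t$,
$$
a\,\Theta(t)\ge\frac{N(2r)Kr}{Ct}\ge\frac{r^{1-\gamma}}{Ct}\ge\frac{t^{-\gamma}}{C}.
$$
Recalling that $\Theta(t)\le Ct^{-\alpha}$, we arrive at
\begin{equation}\label{key}
a\,\Theta(t)\to\infty,\qquad a\ge t^s/C .
\end{equation}

\medskip\noindent\emph{Step 3. Blow-up.} Consider the polynomials $Q(\xi)=P_y(y+t\xi)/a$, of degree at most $s$. By \eqref{key} and $\mu\in\lip(s)$,
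$$
\sup\big\{|\mu(y+t\xi)/a-Q(\xi)|:\ |\xi|<4,\ y+t\xi\in\Omega\big\}\to0 .
$$
It follows that the $Q$ are uniformly bounded on $B_{4\kappa}(e)$, and that $\sup_{B_4}|Q|\ge1-o(1)$. Along a subsequence, $e\to e_\infty$ and $Q\to Q_\infty$, where $Q_\infty$ is a nonzero polynomial. It is nonnegative in $B_{4\kappa}(e_\infty)$, and therefore positive a.e. in that ball.

Define $X(\xi)=y+te+\kappa t\xi$ and $v(\xi)=U(X(\xi))/\Theta(t)$ for $\xi\in\overline B_4$. Note that $X(B_4)\subset\omega$ and that $v\ge1$ in $\overline B_1$. By \eqref{eqU}, in $\{v<1\}$ we have
$$
\Mm v-\kappa t\,b(X)|Dv|\le(\kappa t)^2V(X)-g|Dv|^2,\qquad g=\mu_1\Theta(t)\,\mu(X).
$$
The coefficients $\kappa t\,b(X)$ and $(\kappa t)^2V(X)$ tend to zero in $L^p(B_4)$, because $p>n$. Moreover, by \eqref{key},
$$
g(\xi)=\mu_1\,a\,\Theta(t)\big(Q_\infty(e_\infty+\kappa\xi)+o(1)\big)\to\infty\quad\mbox{a.e. in }B_4 .
$$
Lemma \ref{flat} gives $\min_{\overline B_3}v\ge1-o(1)$. But \eqref{drop} says that $v\le1/(1+\kappa)$ at some point of $\overline B_{1+\kappa}(e)\subset B_3$. This is a contradiction.
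\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{An auxiliary result}

As in \cite{DJ,NS}, we compute the degree on large balls by adding a source term. In view of Theorem \ref{T3}, we let $h$ depend on $u$.

\begin{lem}\label{deg0}
Assume $(H_\beta)$, $(H_1)$, the hypotheses of Theorem \ref{T1}{\rm(ii)}, and \eqref{small}. Let $0<\lambda\le\Lambda_2$. Let $\mathcal H(x,u,\xi)$ be a Carath\'eodory function with $|\mathcal H|\le\bar h(x)\in L^p(\Omega)$, and set
$$
\mathcal T^\tau u=\mathcal S\big(\lambda cu+\langle MDu,Du\rangle+\mathcal H(x,u,Du)+\tau\big).
$$
Then $\deg(I-\mathcal T^0,\mathcal B_R,0)=0$ for all large $R$.
\end{lem}

\begin{proof}
A fixed point $u$ of $\mathcal T^\tau$, $\tau\ge0$, is a supersolution of \eqref{P} with $h=-\bar h$. Hence $u\ge-C_0$, and Proposition \ref{inf} applies, with constants independent of $\tau$. Moreover $\Lm U\le VU-\tau$, with $V$ independent of $\tau$.

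Take $B_{2r}(a)\subset\Omega$ and $\phi=\sigma\tau(4r^2-|x-a|^2)$, where $\sigma=1/(2n\Lambda_P)$. In $B_{2r}(a)\cap\{U<\phi\}$ we have $\Lm(U-\phi)\le4\sigma\tau(r^2V+rb)$. By ABP, $U\ge\sigma\tau r^2(3-Cr^{1-n/p})$ in $B_r(a)$. Fix $r$ so small that $Cr^{1-n/p}\le2$. Proposition \ref{inf} then shows that $\tau\le\tau_0$ for some constant $\tau_0$.

By Theorem \ref{T1} and the $C^{1,\nu}$ estimate, the fixed points with $\tau\in[0,\tau_0+1]$ form a bounded set in $E$. There are none for $\tau=\tau_0+1$, so the degree is zero.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By compactness and uniqueness for $(P_0)$, any sequence of solutions with $\lambda\to0$ that is bounded in $L^\infty$ converges to $u_0$ in $E$. Let $R=\|u_0\|_E+1$. Then there is $\bar\lambda>0$ such that $\mathcal T_\lambda$ has no fixed point on $\partial\mathcal B_R$ for $0\le\lambda\le\bar\lambda$, and such that \eqref{small} holds with $\Lambda_2=\bar\lambda$.

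For $0<\lambda<\bar\lambda$, Lemma \ref{deg1} gives $\deg(I-\mathcal T_\lambda,\mathcal B_R,0)=1$. By Lemma \ref{deg0}, the degree on a larger ball is $0$. So there are solutions $u_{\lambda,1}\in\mathcal B_R$ and $u_{\lambda,2}\notin\overline{\mathcal B}_R$. The first sentence of the proof shows that $u_{\lambda,1}\to u_0$ and $\|u_{\lambda,2}\|_\infty\to\infty$ as $\lambda\to0^+$. By Theorem \ref{T1}(i), it is the positive part of $u_{\lambda,2}$ that blows up.

Finally, $u_0$ is the only solution of $(P_0)$ and has index $1$. By the Leray--Schauder continuation theorem (see \cite{R}), its component in $[0,\infty)\times E$ is unbounded. If $|Z\cap\{c>0\}|=0$, then \eqref{small} holds for every $\Lambda_2$, and the alternative follows from Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T3}}

Fix $p>n$ with $p\vartheta<n$, and write $s_0=\alpha-2+\vartheta\ge0$. Note that $\alpha>1$. The number $\lambda_0\le1$ will be decreased finitely many times, depending only on $n,p,\lambda_P,\Lambda_P$. We let $\lambda\in[\Lambda_1,\lambda_0]$.

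\medskip\noindent\emph{Step 1. The coefficients.} Choose a convergent sequence of points $z_j\in\partial\Omega$, and radii $d_j\le1$, such that the balls $B_{3d_j}(z_j)$ are pairwise disjoint. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. For $0<r_j\le\min\{d_j/10,2^{-j}\}$ set
$$
x_j=(1-4r_j)z_j,\qquad\eta_j(x)=\eta\Big(\frac{x-x_j}{r_j}\Big),\qquad\tilde\mu_j=r_j^{s_0}\eta_j,\qquad c_j=(r_j^{-\vartheta}-1)\eta_j,
$$
and let $\mu=\sum_j\tilde\mu_j$ and $c=1+\sum_jc_j$.

The supports are disjoint and accumulate only at a boundary point. So $\mu,c\in C^\infty(\Omega)$, $0\le\mu\le1$, and (b) holds. If $s_0>0$, write $s_0=m+\nu$ with $m$ an integer and $0<\nu\le1$. The $\tilde\mu_j$ are bounded in $C^{m,\nu}(\R^n)$, tend to zero in $C^m$, and have disjoint supports. Hence $\mu\in C^{m,\nu}(\R^n)$. This gives (a) and the last assertion of the theorem.

Numbers $T_j\ge1$ will be fixed in Step 3. Whatever their values, we take the $r_j$ so small that
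\begin{equation}\label{rj}
\sum_jT_j^2\big(\|c_j\|_p+\|\tilde\mu_j\|_p\big)\le1 .
\end{equation}
This is possible because $p\vartheta<n$ and $s_0\ge0$. For each $k$, consider the truncated problem
\begin{equation}\label{Qk}
-\Mm u=\lambda(1+c_k)u+\tilde\mu_k|Du|^2+\mathcal H_k(x,u,Du)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where
$$
\mathcal H_k(x,u,\xi)=1+\sum_{j\ne k}\big(\lambda c_j\min\{|u|,T_j\}+\tilde\mu_j\min\{|\xi|^2,T_j^2\}\big).
$$
We have $1\le\mathcal H_k\le\bar h:=1+\sum_jT_j^2(c_j+\tilde\mu_j)$ and $\|\bar h\|_p\le|\Omega|^{1/p}+1$. The constants $C$ below do not depend on $k$, $\lambda$, or the sequences $(T_j)$ and $(r_j)$.

\medskip\noindent\emph{Step 2. An estimate away from the $k$-th bump.} Let $u\in E$ solve \eqref{Qk}. Then $u\in W^{2,p}(\Omega)$ by Proposition \ref{pucci}. ABP gives $\max u^-\le C\lambda\max u^-$, so $u\ge0$ if $\lambda_0$ is small. Thus $-\Mm u\ge1$ and $u>0$ in $\Omega$. Write $r=r_k$ and $\Sigma=\partial B_{2r}(x_k)$. We claim that
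\begin{equation}\label{far}
u(x)\le C\lambda^{-1}|x-z_k|^{-\alpha}\quad\mbox{in }\Omega\setminus B_{2r}(x_k).
\end{equation}

Let $t=\min_\Sigma u$. By the minimum principle, $u\ge t$ in $B_{2r}(x_k)$. In $B_{r/2}(x_k)$ we therefore have $-\Mm u\ge\lambda r^{-\vartheta}t+r^{s_0}|Du|^2$. It follows that $w=\exp(r^{s_0}u/\Lambda_P)$ satisfies
$$
\Mm w\le-\Lambda_P^{-1}\lambda r^{\alpha-2}t\,w\quad\mbox{in }B_{r/2}(x_k).
$$
The function $\phi=(r^2/4-|x-x_k|^2)^2$ satisfies $\Mm\phi\ge-Cr^{-2}\phi$ in this ball. A multiple of $\phi$ touches $w$ from below at an interior point, which gives $t\le C\lambda^{-1}r^{-\alpha}$.

In $B_{3r}(x_k)\setminus\overline B_r(x_k)$ the equation reads $-\Mm u=\lambda u+\mathcal H_k$. The Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} yields
\begin{equation}\label{onSigma}
\max_\Sigma u\le C(t+1)\le C\lambda^{-1}r^{-\alpha}.
\end{equation}

Let $\Psi_k$ be $\Psi$, translated and rotated so that its pole is $z_k$ and its half-space is tangent to $\Omega$ and contains it. Put $\theta=1-1/\alpha$ and $\Phi=\Psi_k+\Psi_k^\theta$. We have $|D\Psi_k|\ge\alpha\Psi_k/|x-z_k|$ and $1+\Psi_k^{1/\alpha}\le C|x-z_k|^{-2}$ in $\Omega$. Hence, for small $\lambda_0$,
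$$
-\Mm\Phi\ge\lambda_P\theta(1-\theta)\Psi_k^{\theta-2}|D\Psi_k|^2\ge C^{-1}\Psi_k^\theta|x-z_k|^{-2}\ge\lambda_0\Phi\quad\mbox{in }\Omega .
$$
By \eqref{Psibounds}, $\Phi\ge r^{-\alpha}/C$ on $\Sigma$. So by \eqref{onSigma}, $W=u-C\lambda^{-1}\Phi$ is nonpositive on $\Sigma$ for a suitable $C$. Also $W^+$ tends to zero at $\partial\Omega$, since $W^+\le u$. In $\Omega\setminus\overline B_{2r}(x_k)$ we have $\Mp W\ge-\lambda W-\bar h$. ABP gives $\sup W^+\le C(\lambda\sup W^++1)$ in this set. So $W\le C$ if $\lambda_0$ is small, and \eqref{far} follows.

\medskip\noindent\emph{Step 3. Removing the truncation.} Let $j\ne k$. The set $\Omega\cap B_{2d_j}(z_j)$ does not meet $B_{2r_k}(x_k)$, and $|x-z_k|\ge d_j$ in it. So in this set $0<u\le C\Lambda_1^{-1}d_j^{-\alpha}$ and $|\Mm u|\le u+\bar h$. By Proposition \ref{pucci},
$$
u+|Du|\le C(d_j,\Lambda_1)\quad\mbox{in }\Omega\cap B_{d_j}(z_j),
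$$
a set that contains the support of $\eta_j$. This constant does not depend on $k$, $(T_i)$ or $(r_i)$. We now fix $T_j=1+C(d_j,\Lambda_1)$ for all $j$, and then choose the $r_j$ by \eqref{rj}. The truncations are then inactive. So every solution of \eqref{Qk} is a positive strong solution of \eqref{P}.

\medskip\noindent\emph{Step 4. Large solutions.} Let $\mathcal T$ be the fixed point map of \eqref{Qk}. For $\|u\|_E=R$, Proposition \ref{pucci} gives
$$
\|\mathcal Tu\|_E\le C_1\big(\lambda_0|\Omega|^{1/p}R+\|\bar h\|_p+R\|c_k\|_p+R^2\|\tilde\mu_k\|_p\big).
$$
Take $C_1\lambda_0|\Omega|^{1/p}\le1/2$ and any $R\ge4C_1\|\bar h\|_p$. For large $k$ the right-hand side is less than $R$, and so $\deg(I-\mathcal T,\mathcal B_R,0)=1$.

For this fixed $k$ the coefficients $1+c_k$ and $\tilde\mu_kI$ are smooth in $\Ob$. They satisfy $(M_1)$, and $(M_2)$ with $\omega=\Omega$. They also satisfy \eqref{small} with $\Lambda_2=\lambda_0$ small, since $\|c_k\|_p\le1$. By Lemma \ref{deg0}, the degree vanishes on a larger ball. Hence \eqref{Qk}, and so \eqref{P}, has a positive solution with $\|u\|_E>R$.

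Since $R$ is arbitrarily large, the positive strong solutions of \eqref{P} are unbounded in $E$. By the $C^{1,\nu}$ estimate they are unbounded in $L^\infty(\Omega)$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{decay}}

We use a convex function of $\Psi$ as a strict subsolution. Its strictness absorbs both the curvature of $\partial\Omega$ and the unbounded coefficients.

Let $T=\inf_{B_\rho(y)}U$. Choose coordinates so that $y=0$ and $D=\{|x|^2<2R_\Omega x_n\}\subset\Omega$. Fix $\theta\in(0,1)$ such that $\beta=\theta\alpha$ satisfies
\begin{equation}\label{beta}
\alpha-\beta<1-n/p .
\end{equation}
Let $g(t)=1+t-(1+t)^\theta$. For $t\ge0$ we have $g'>0$ and $(1-\theta)t\le g(t)\le t$. By \eqref{Psibounds}, for $|x|\le1$ and $x_n>0$,
$$
\Mm(g(\Psi))\ge\lambda_P\theta(1-\theta)(1+\Psi)^{\theta-2}|D\Psi|^2\ge C^{-1}|x|^{-\beta-2}.
$$
Take $C_3$ with $\Psi\le C_3|x|^{-\alpha}$, and set
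$$
W=g(\Psi)-\varepsilon|x|^{-\beta}-C_3R_0^{-\alpha}.
$$
Here $R_0\le R_\Omega$ will be chosen below, and $\varepsilon>0$ is fixed so small that
\begin{equation}\label{W}
\Mm W\ge C^{-1}|x|^{-\beta-2},\qquad W\le C_3|x|^{-\alpha},\qquad|DW|\le C|x|^{-\alpha-1}
\end{equation}
for $|x|\le1$, $x_n>0$. These constants do not depend on $R_0$. On $\partial D$ we have $\Psi\le C|x|^{1-\alpha}$, and $1-\alpha>-\beta$. So for small $R_0$,
\begin{equation}\label{Wbdry}
W\le-\tfrac\varepsilon2|x|^{-\beta}\quad\mbox{on }\partial(D\cap B_{R_0})\setminus\{0\}.
\end{equation}

Once $R_0$ is fixed, we choose $r_1<R_0/2$ so that $W\ge1$ in $B'=B_{r_1/4}(r_1e_n)$. This is possible since $\beta<\alpha$. If $\rho\ge r_1/2$, the lemma follows from Lemma \ref{chain}. So assume $\rho<r_1/2$, and let
$$
G=D\cap\{\rho<|x|<R_0\},\qquad\tau=\min\{U(x)/W(x):x\in\overline G,\ W(x)>0\}>0 .
$$
We claim that $\tau\ge T\rho^\alpha/(2C_3)$ if $R_0$ is small enough. This implies $U\ge T\rho^\alpha/(2C_3)$ in $B'\subset G$, and Lemma \ref{chain} then completes the proof.

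Suppose the claim is false. Let $z\in\overline G$ be a point where $U=\tau W$. Put $R=|z|\in[\rho,R_0]$, $G'=G\cap B_{R/2}(z)$ and
$$
\widetilde W=W-\varepsilon'R^{-\beta-2}|x-z|^2,\qquad w=U/\tau-\widetilde W .
$$
By \eqref{W}, we can fix $\varepsilon'>0$, independently of $R_0$, so that $\Mm\widetilde W\ge0$ in $G'$. We also have $|D\widetilde W|\le CR^{-\alpha-1}$ in $G'$, and $w(z)=0$. On $\partial G'$ there are three cases.
\begin{itemize}
\item If $|x-z|=R/2$, then $w\ge\varepsilon'R^{-\beta}/4$, because $U\ge\tau W$ in $\overline G$.
\item If $x\in\partial(D\cap B_{R_0})$, then $w\ge\frac\varepsilon2(2R)^{-\beta}$, by \eqref{Wbdry}.
\item If $|x|=\rho$, then $w\ge T/\tau-C_3\rho^{-\alpha}\ge C_3\rho^{-\alpha}\ge C_3R^{-\beta}$.
\end{itemize}
Thus $w\ge\sigma R^{-\beta}$ on $\partial G'$, with $\sigma>0$ independent of $R_0$. In particular $z\in G'$.

In $G'\cap\{w<\sigma R^{-\beta}\}$ we have $U/\tau\le CR^{-\alpha}$, and hence
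$$
\Lm w\le VU/\tau-\Lm\widetilde W\le C(V+b)R^{-\alpha-1}.
$$
ABP in this set gives $\sigma R^{-\beta}\le CR^{1-n/p-\alpha}$. Therefore $\sigma\le CR_0^{\,1-n/p-(\alpha-\beta)}$, with $C$ independent of $R_0$. By \eqref{beta}, this is false for small $R_0$. \qed

\end{document}
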